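\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\fake}{\digamma}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Fake Mu's by Chebyshev's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fake $\mu$ is a multiplicative function whose value at $p^k$ lies in
$\{-1,0,1\}$ and depends only on $k$. Martin, Mossinghoff, and Trudgian
classified the biases of the summatory functions of fake $\mu$'s at the scale
$\sqrt{x}$, found the extreme biases, and proved that the sums of Liouville
type oscillate about their bias. We give a short proof of all these results.
One convolution estimate yields both the persistent bias and, by an
alternating sum in the manner of Chebyshev, the oscillation. We use neither
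Perron's formula nor Landau's theorem, and we need neither the simplicity of a
zero of $\zeta(s)$ nor the nonvanishing of $\zeta(1+it)$.
\end{abstract}

\maketitle

\section{Introduction}

Write $M(x)$ and $L(x)$ for the sums over $n\leq x$ of the M\"obius function
$\mu(n)$ and the Liouville function $\lambda(n)$. The inequalities
$\abs{M(x)}\leq\sqrt{x}$ and $L(x)\leq0$ for $x\geq2$, suggested by the tables
of Mertens and P\'olya, were refuted by Odlyzko and te Riele \cite{OTR} and by
Haselgrove \cite{Haselgrove}. P\'olya's tables do reflect a real feature of
$L(x)$, however. The series $\sum\lambda(n)n^{-s}=\zeta(2s)/\zeta(s)$ has a
pole at $s=1/2$, which moves the center of the oscillations of $L(x)/\sqrt{x}$
to the negative number $1/\zeta(1/2)$. In 1980 Tanaka \cite{Tanaka} proved
oscillation about the analogous center for a sequence of functions leading
from $\mu$ to $\lambda$.

Martin, Mossinghoff, and Trudgian \cite{MMT} placed these examples in a larger
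family. A \textit{fake $\mu$} is a multiplicative function $\fake(n)$ with
$\fake(p^k)=\epsilon_k\in\{-1,0,1\}$ for all primes $p$ and all $k\geq1$. With
$s=\sigma+it$, put
\[
F(x)=\sum_{n\leq x}\fake(n),\qquad
T(s)=\sum_{n\geq1}\frac{\fake(n)}{n^s},\qquad
b=2\Res_{1/2}(T),
\]
where the residue refers to the continuation \eqref{eqnFactor} below. The
\textit{apparent bias} of $F(x)$ is described in \cite{MMT} as an expected
center of oscillation, and is evaluated there as the number $b$. As in
\cite{MY}, we take this value as the definition. The bias is
\textit{persistent} if $(F(x)-ax)/\sqrt{x}$ has a nonzero limit for some
constant $a$. We check below that such a limit can only be $b$, so there is no
bias of either kind exactly when $b=0$.

Our first statement contains Theorems~1 and~2 of \cite{MMT}. It is proved in
Section~\ref{secClass}.

\begin{thm}\label{thmClass}
Let $\fake(n)$ be a fake $\mu$.
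\begin{enumerate}[(i)]
\item\label{itemNone} If $\epsilon_1=1$ or $\epsilon_2\neq1$, then $F(x)$ has
no bias of either kind.
\item\label{itemApp} If $(\epsilon_1,\epsilon_2)=(-1,1)$, then the apparent
bias satisfies $A_1\leq b\leq B_1$, where
\begin{align*}
A_1&=\frac{1}{\zeta(1/2)}\prod_p\left(1+\frac{2}{p(\sqrt{p}-1)}\right)
 =-10.29174\ldots,\\
B_1&=\frac{1}{\zeta(1/2)}\prod_p\left(1-\frac{2}{p^{3/2}(\sqrt{p}-1)}\right)
 =0.16918\ldots.
\end{align*}
We have $b=0$ if and only if
\begin{equation}\label{eqnZero}
\sqrt2\,\alpha+\beta=\sqrt2-3,\quad\text{where}\quad
\alpha=\sum_{j\geq1}\frac{\epsilon_{2j+1}}{2^j},\quad
\beta=\sum_{j\geq1}\frac{\epsilon_{2j+2}}{2^j}.
\end{equation}
Already among the functions with values in $\{-1,1\}$, both bounds are
attained and uncountably many have $b=0$.
\item\label{itemPer} If $(\epsilon_1,\epsilon_2)=(0,1)$, then the bias is
persistent and $A_2\leq b\leq B_2$, where
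\[
A_2=\prod_p\left(1-\frac{1}{p^{3/2}}-\frac{2}{p^2}\right)=0.051526\ldots,
\qquad B_2=\frac{\zeta(3/2)}{\zeta(3)}=2.17325\ldots.
\]
Both bounds are attained.
\end{enumerate}
\end{thm}

The decimal values are quoted from \cite{MMT} and play no part in the proof.
(We refer throughout to the arXiv version of that article, where the quotient
for $B_2$ is printed upside down in the statement.) Our second statement is
Theorem~3 of \cite{MMT}, and is proved in Section~\ref{secOsc}. It shows in
particular that the bias in part~(\ref{itemApp}) is never persistent.

\begin{thm}\label{thmOsc}
Every fake $\mu$ with $(\epsilon_1,\epsilon_2)=(-1,1)$ satisfies
\[
\liminf_{x\to\infty}\frac{F(x)}{\sqrt{x}}<b<
\limsup_{x\to\infty}\frac{F(x)}{\sqrt{x}}.
\]
\end{thm}

The proof of Theorem~\ref{thmClass} in \cite{MMT} takes the nine pairs
$(\epsilon_1,\epsilon_2)$ in turn and appeals to Perron's formula. The proof
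of Theorem~\ref{thmOsc} follows Tanaka. It applies Landau's theorem
\cite[Lem.~15.1]{MV}, and then compares residues at $1/2$ and at the first
zero $\rho_1$ of $\zeta(s)$, which uses that $\rho_1$ is simple and that
$\zeta(2\rho_1)\neq0$. Martin and Yip \cite{MY} filled a small gap in that
proof, and obtained oscillation results for all nontrivial fake $\mu$'s.

Our main simplification is to treat the two biased cases with a single
estimate, \eqref{eqnG} below. In case~(\ref{itemPer}) it says that $F(x)$ has
a persistent bias. In case~(\ref{itemApp}) it says that
$x^{-1/2}\sum_mF(x/m)$ converges. Alternating the signs in this sum turns it
into an average of $F$ with a nonnegative weight, and this does the work of
Landau's theorem. If Theorem~\ref{thmOsc} failed, it would then follow that
$\zeta(s)$ vanishes at $2\rho_1$, and so at $4\rho_1$, which has real
part~$2$.

Besides its Euler product, we use only the following facts about the zeta
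function \cite[Chs.~II and~XV]{Titchmarsh}. It is analytic in $\sigma>0$ apart
from a simple pole of residue $1$ at $s=1$, it has a zero
$\rho_1=1/2+i\gamma_1$ with $14<\gamma_1<14.5$, and
\begin{equation}\label{eqnEta}
(1-\sqrt2)\,\zeta(1/2)=1-\frac1{\sqrt2}+\frac1{\sqrt3}-\cdots,
\end{equation}
so that $\zeta(1/2)<0$.

Several ingredients come from earlier work, although we prove what we use. The
uniform factorization \eqref{eqnFactor} is stated by Saraeb
\cite[Thm.~1.1]{Saraeb}, and also follows from \cite[Lem.~2.1]{MY}. The
extremal functions, the bounds on individual Euler factors, and the use of
binary expansions in \eqref{eqnZero} are from \cite{MMT}. The convolution in
\eqref{eqnG} is the usual way of counting powerful numbers, a problem going
back to Erd\H{o}s and Szekeres \cite{ES}. Our weight is
$\floor{v}-2\floor{v/2}$, the simplest of the kind introduced by Chebyshev
\cite{Chebyshev}, and related integral identities are used for explicit
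estimates of M\"obius sums in \cite{Daval,RZ}. Pintz has a different kernel
method, based on contour integration, for bounding the mean of $\abs{M(x)}$
from below; see \cite{JT}.

\section{One Euler product and the proof of
Theorem~\ref{thmClass}}\label{secClass}

Let $P(z)=1+\sum_{k\geq1}\epsilon_kz^k$, so that $T(s)=\prod_pP(p^{-s})$ for
$\sigma>1$. We have $(1-z)^{\epsilon_1}P(z)=1+wz^2+O(z^3)$ with
$w=\epsilon_2-\epsilon_1(\epsilon_1+1)/2$, and hence
\[
C(z):=(1-z)^{\epsilon_1}(1-z^2)^wP(z)=1+\sum_{k\geq3}c_kz^k
\qquad(\abs{z}<1).
\]
Since this series converges in the unit disk, $\sum_{k\geq3}\abs{c_k}r^k\ll
r^3$ for $0\leq r\leq2^{-1/3}$. Thus both the product and the series
\[
U(s):=\prod_pC(p^{-s})=\sum_{n\geq1}\frac{u(n)}{n^s}
\]
converge absolutely for $\sigma>1/3$, and $T(s)$ is continued meromorphically
to this half-plane by
\begin{equation}\label{eqnFactor}
T(s)=\zeta(s)^{\epsilon_1}\zeta(2s)^wU(s).
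\end{equation}
If $(F(x)-ax)/\sqrt{x}\to\ell$, then partial summation and analytic
continuation give
\[
\frac{T(\sigma)}{\sigma}-\frac{a}{\sigma-1}
=\int_1^\infty\frac{F(x)-ax}{x^{\sigma+1}}\,dx
=\frac{\ell+o(1)}{\sigma-1/2}\qquad(\sigma\to\tfrac12^+),
\]
so $\ell=b$, as claimed in the introduction.

In case~(\ref{itemNone}) we have $w\leq0$, so $T(s)$ is analytic at $1/2$ and
$b=0$. In the other two cases $w=1$, so $b=\zeta(1/2)^{\epsilon_1}U(1/2)$. Let
$G(x)$ be the summatory function of the coefficients of $\zeta(2s)U(s)$. As
$\sum\abs{u(n)}/\sqrt{n}$ is finite, dominated convergence gives
\begin{equation}\label{eqnG}
G(x)=\sum_{n\geq1}u(n)\floor{\sqrt{x/n}}=U(1/2)\sqrt{x}+o(\sqrt{x}).
\end{equation}

In case~(\ref{itemPer}) we have $F=G$, so $F(x)/\sqrt{x}\to b$. For
$z=p^{-1/2}$, the factor $C(z)=(1-z^2)P(z)$ increases with each $\epsilon_k$.
Taking $\epsilon_k=-1$ for all $k\geq3$, and then $\epsilon_k=1$ for all
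$k\geq3$, we find
\[
0<1-z^3-2z^4\leq C(z)\leq1+z^3.
\]
Multiplying over $p$ proves part~(\ref{itemPer}).

In case~(\ref{itemApp}) we have $C(z)=(1+z)P(z)$. The same two choices of
signs give
\[
P_\pm(z)=1-z+z^2\pm\frac{z^3}{1-z},
\]
and since $(1+z)P_+(z)=1+2z^3/(1-z)$ and $(1+z)P_-(z)=1-2z^4/(1-z)$, their
biases are $A_1$ and $B_1$ respectively. In general $\abs{P(z)}\leq P_+(z)$
for $0<z<1$, so $\abs{b}\leq-A_1$, and thus $b\geq A_1$.

Put $q_p=P_-(p^{-1/2})$. On $(0,1)$ we have $P_-'(z)<-1+2z-3z^2<0$, so
\[
q_2=1-\sqrt2,\qquad q_3=\frac76-\frac{\sqrt3}{2}>0.3,\qquad
q_p\geq q_5=\frac{23}{20}-\frac{\sqrt5}{4}>0.59\quad(p\geq5).
\]
Hence $B_1>0$, and $P(p^{-1/2})\geq q_p>0$ for odd $p$. It follows that $b$
vanishes exactly when $2P(2^{-1/2})=3-\sqrt2+\sqrt2\,\alpha+\beta$ does, which
is \eqref{eqnZero}. For every $\alpha\in[-1,1-\sqrt2]$, the solution $\beta$
of this equation lies in $[-1,1]$. By binary expansion, each number in
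$[-1,1]$ has the form $\sum_{j\geq1}\pm2^{-j}$, so uncountably many sequences
of signs have $b=0$.

It remains to prove that $b\leq B_1$. For $k\geq3$ let
\[
d_k=1+\epsilon_k\in\{0,1,2\},\qquad
h_k=\frac{2^{-k/2}}{\sqrt2-1}\in(0,1),\qquad
S_k=\sum_{p\geq3}\frac{p^{-k/2}}{q_p}.
\]
Then $P(z)=P_-(z)+\sum_kd_kz^k$. The inequalities $1-\sum
x_i\leq\prod(1-x_i)$ for $x_i\in[0,1]$ and $1+x\leq e^x$ give
\begin{equation}\label{eqnRatio}
\frac{b}{B_1}=\Bigl(1-\sum_{k\geq3}d_kh_k\Bigr)
\prod_{p\geq3}\Bigl(1+\sum_{k\geq3}\frac{d_kp^{-k/2}}{q_p}\Bigr)
\leq\prod_{k\geq3}\bigl((1-h_k)e^{S_k}\bigr)^{d_k}.
\end{equation}
By convexity, the sum of $n^{-k/2}$ over odd $n\geq5$ is at most
$\frac12\int_4^\infty y^{-k/2}\,dy$, so
\[
S_3<\frac{3^{-3/2}}{0.3}+\frac{1/2}{0.59}<1.5,\qquad
S_4<\frac{1/9}{0.3}+\frac{1/8}{0.59}<0.6<h_4.
\]
Thus $(1-h_3)e^{S_3}<0.15e^{1.5}<1$. Since $S_k/h_k$ decreases with $k$, we
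also have $(1-h_k)e^{S_k}\leq e^{S_k-h_k}<1$ for $k\geq4$. Therefore $b\leq
B_1$, and Theorem~\ref{thmClass} is proved.\qed

\vskip\baselineskip

The last step is left to the reader in \cite{MMT}. It does not follow from
bounds on the separate Euler factors, because $q_2<0$. In fact the bound would
be false if $\epsilon_3$ could be any real number in $[-1,1]$. The primes $3$,
$5$, and $7$ already give $S_3>0.87>h_3$, so by the equality in
\eqref{eqnRatio}, raising $\epsilon_3$ slightly in $P_-$ would push the bias
above $B_1$.

\section{Proof of Theorem~\ref{thmOsc}}\label{secOsc}

Here \eqref{eqnFactor} reads
\begin{equation}\label{eqnDouble}
\zeta(s)T(s)=\zeta(2s)U(s),
\end{equation}
so $G(x)=\sum_{m\geq1}F(x/m)$ and $U(1/2)=b\,\zeta(1/2)$. Let
$E(y)=F(y)-b\sqrt{y}$ for $y>0$, and let
\[
J_x=\Bigl(\frac x2,x\Bigr]\cup\Bigl(\frac x4,\frac x3\Bigr]\cup
\Bigl(\frac x6,\frac x5\Bigr]\cup\cdots.
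\]
Since $F$ vanishes on $(0,1)$, the following sum is finite, and replacing $y$
by $y/m$ in its $m$th term shows that
\[
\int_{J_x}F(y)\,\frac{dy}{y}
=\sum_{m\geq1}(-1)^{m-1}\int_0^{x/m}F(y)\,\frac{dy}{y}
=\int_0^x\bigl(G(y)-2G(y/2)\bigr)\,\frac{dy}{y}.
\]
By \eqref{eqnG}, this equals $2(1-\sqrt2)\zeta(1/2)\,b\sqrt{x}+o(\sqrt{x})$.
By \eqref{eqnEta}, the main term is exactly $\int_{J_x}b\sqrt{y}\,dy/y$. Hence
\[
\int_{J_x}E(y)\,\frac{dy}{y}=o(\sqrt{x}).
\]

Suppose that one of the two inequalities in the theorem fails. Then
$\abs{E(y)}=\pm E(y)+o(\sqrt{y})$ as $y\to\infty$, with a fixed sign, and so
\[
\int_{x/2}^x\abs{E(y)}\,\frac{dy}{y}
\leq\int_{J_x}\abs{E(y)}\,\frac{dy}{y}=o(\sqrt{x}).
\]
Summing over the intervals $[2^j,2^{j+1}]$, we obtain numbers $\eta_j\to0$
such that
\[
\int_1^\infty\frac{\abs{E(y)}}{y^{\sigma+1}}\,dy
\leq\sum_{j\geq0}\eta_j2^{-j(\sigma-1/2)}\qquad(\sigma>1/2).
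\]
The right side is finite, and it is $o\bigl(1/(\sigma-1/2)\bigr)$ as
$\sigma\to\frac12^+$. The identity
\[
\frac{T(s)}{s}=\frac{b}{s-1/2}+\int_1^\infty\frac{E(y)}{y^{s+1}}\,dy
\]
therefore extends from $\sigma>1$ to $\sigma>1/2$, and shows that $T(s)$ has
no nonreal pole with $\sigma\geq1/2$. By \eqref{eqnDouble}, for nonreal $\rho$
with real part at least $1/2$,
\begin{equation}\label{eqnImplies}
\zeta(\rho)=0\ \text{ and }\ U(\rho)\neq0
\quad\Longrightarrow\quad\zeta(2\rho)=0.
\end{equation}

We check that $U(\rho_1)$ and $U(2\rho_1)$ are nonzero. By absolute
convergence it is enough to examine each Euler factor. If
$\abs{z}\leq1/\sqrt3$, then
\[
\abs{C(z)-1}=\Bigl\lvert\sum_{k\geq3}(\epsilon_{k-1}+\epsilon_k)z^k\Bigr\rvert
\leq\frac{2\abs{z}^3}{1-\abs{z}}\leq\frac{1+\sqrt3}{3}<1.
\]
This covers every factor except $C(z)=(1+z)P(z)$ with $z=2^{-\rho_1}$. As
$3\pi<\gamma_1\log2<3\pi+\pi/4$, we have $-z=e^{i\theta}/\sqrt2$ with
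$\abs{\theta}<\pi/4$, whence
\[
\operatorname{Re}P(z)\geq1+\frac{\cos\theta}{\sqrt2}+\frac{\cos2\theta}{2}
-\sum_{k\geq3}2^{-k/2}>\frac32-\frac{1+\sqrt2}{2}>0.
\]
Two applications of \eqref{eqnImplies} now give $\zeta(2\rho_1)=0$ and then
$\zeta(4\rho_1)=0$. Since $4\rho_1$ has real part $2$, this contradicts the
Euler product for $\zeta(s)$.\qed

\vskip\baselineskip

We close by noting that the location of $\rho_1$ can be traded for a count of
zeros. If the theorem failed, then \eqref{eqnImplies} would exclude zeros of
$\zeta(s)$ on $\sigma=1$. By \eqref{eqnDouble}, every nonreal zero with
$\sigma\geq1/2$ would then be a zero of $P(2^{-s})$ of at least the same
order. This periodic function has $O(H)$ zeros with $\sigma\geq1/2$ and
$\abs{t}\leq H$, whereas $\zeta(s)$ has $\gg H\log H$, by the functional
equation and the Riemann--von Mangoldt formula.

\end{document}
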